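\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,xfrac}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\half}{\sfrac{1}{2}}
\newcommand{\allocs}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\efwc}{EF1\textsubscript{WC}}

\title{A Short Proof of Constrained Fairness and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximizing Nash welfare is a standard way to divide indivisible goods fairly and efficiently. Cookson, Ebadian, and Shah proved that, for additive valuations and an arbitrary matroid constraint, the resulting allocations are Pareto optimal and \half-envy-free up to one good. Earlier proofs rely either on a fairness theorem for submodular valuations or on a bijective basis exchange theorem.

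We give a half-page proof that uses only the matroid axioms. After suitable prices are subtracted from the envied goods, a violation of fairness says that one independent set outweighs another. The exchange axiom then supplies a good whose transfer raises the Nash welfare. The same prices give short proofs of the companion results on complete allocations, lower bounds, and goods with copies.
\end{abstract}

\section{Introduction}\label{sec:intro}

When indivisible goods are divided among agents with additive valuations, one rule delivers both fairness and efficiency. \citet{CKMP19} showed that a \emph{maximum Nash welfare} (MNW) allocation, which roughly speaking has the largest product of utilities, is \emph{envy-free up to one good} (EF1) and \emph{Pareto optimal} (PO).

Applications often restrict which bundles an agent may hold, and matroids are a common model of such restrictions; see the survey of \citet{Suk21}. Under a matroid constraint, MNW allocations need not be EF1, but they lose at most a factor of two. We know of two proofs of this fact.
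\begin{itemize}
\item \citet{CES24}, whose main theorem it is, replace each valuation by a weighted rank function and show that an MNW allocation remains MNW in the resulting unconstrained instance. They then invoke two theorems: weighted rank functions are submodular \citep{Sch03}, and MNW allocations for submodular valuations are marginally envy-free up to one good \citep{CKMP19}.
\item \citet{WCN24} pad two bundles to equal size and pair their goods using the bijective exchange theorem of \citet{Bru69}, which is usually derived from Hall's theorem. They separate the pairs that benefit the envious agent from the rest, select a pair with the best ratio of gain to loss, and estimate that ratio.\footnote{Their arXiv version states the exchange theorem in a two-sided form, which is base-orderability and does not hold in all matroids \citep[see][]{BS15}. Brualdi's one-sided form suffices if the displaced good is discarded. Our comparison is with the argument read in this way.}
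\end{itemize}
Each proof thus imports a theorem about matroids and also needs a quantitative argument, given or cited, to select a good to move. This suggests a question:
\begin{quote}
\emph{Can the fairness of constrained MNW allocations be read directly off the matroid axioms?}
\end{quote}

\subsection{Our Results}\label{sec:results}

We show that it can. Theorem~\ref{thm:main} is the main theorem of \citet{CES24} at full strength: it covers every matroid, any number of agents, and every MNW allocation, including those in which some utilities are zero. Our proof invokes no earlier result. It uses no auxiliary instance, rank function, submodularity, pairing of goods, or extremal ratio.

The idea is to make the problem linear before using the matroid. We price the goods of the envied agent in proportion to her own values. The prices add up to the envious agent's utility plus her value for the best envied good. With this total, \half-EF1 becomes a comparison between the net values of two independent sets, and any profitable purchase of one good raises the Nash welfare. In Section~\ref{sec:beyond}, the same calculation recovers Theorems~2--4 of \citet{CES24}.

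The ingredients have precedents. Prices proportional to the owner's values go back to \citet{EG59}. \citet{GHLVV23} analyze local optima of Nash welfare through such prices, and they also add the value of a favorite good to each agent's utility. Counting the elements above a weight threshold is the classical analysis of the matroid greedy algorithm \citep{Gal68,Edm71}, and what we obtain from it is an instance of the single improvement property of \citet{GS99}. Our contribution is the choice of weights in \eqref{eq:weights}, which reduces the theorem to that count and one line of algebra.

\section{Preliminaries}\label{sec:prelims}

There are finite sets $N$ of \emph{agents} and $M$ of \emph{goods}. Agent $i$ has a value $v_i(g)\ge 0$ for each good $g$. Every function on goods, including $v_i$, is extended to sets by summation. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$. An \emph{allocation} $A=(A_i)_{i\in N}$ consists of pairwise disjoint bundles of goods, and gives agent $i$ the \emph{utility} $v_i(A_i)$. Goods may be left unallocated; if none is, $A$ is \emph{complete}.

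\subsection{Feasibility Constraints}

A constraint specifies a set $\allocs$ of \emph{feasible} allocations. A \emph{matroid} $(M,\calI)$ is given by a nonempty family $\calI$ of subsets of $M$, called \emph{independent} sets, with two properties.
\begin{itemize}
\item \emph{Hereditary property.} Subsets of independent sets are independent.
\item \emph{Exchange property.} If $S,T\in\calI$ and $|S|<|T|$, then $S+g\in\calI$ for some $g\in T\setminus S$.
\end{itemize}
Under the corresponding \emph{matroid constraint}, $\allocs$ consists of the allocations whose bundles are all independent.

\subsection{Maximum Nash Welfare}

\begin{definition}[MNW]
An allocation $A\in\allocs$ is \emph{MNW} if it gives positive utility to as many agents as is possible in $\allocs$ and, among the feasible allocations that do so, has the largest product of positive utilities.
\end{definition}

\subsection{Fairness and Efficiency Desiderata}

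\begin{definition}[\half-EF1]
An allocation $A$ is \emph{\half-EF1} if, whenever $i,j\in N$ and $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_j-g)\le 2v_i(A_i)$.
\end{definition}

\begin{definition}[PO]
A \emph{Pareto improvement} over $A\in\allocs$ is a feasible allocation in which no utility is lower than in $A$ and some utility is higher. If there is none, $A$ is \emph{PO}.
\end{definition}

\section{The Elementary Fairness of Constrained Maximum Nash Welfare}\label{sec:main}

Imagine that agent $i$ may buy one good from agent $j$, discarding one of her own if she needs room for it. In the proof below, the weight of a good is its value to $i$ minus its price, and the goods she already owns are free.

\begin{theorem}[\citealp{CES24}, Theorem 1]\label{thm:main}
If valuations are additive and $A$ is an MNW allocation subject to a matroid constraint, then $A$ is PO and \half-EF1.
\end{theorem}

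\begin{proof}
A Pareto improvement would either enlarge the set of agents with positive utility, or keep that set and raise the product of its utilities. Hence $A$ is PO.

\paragraph{Setting prices.} Suppose that \half-EF1 fails for agents $i,j$, which are then distinct. Writing $a=v_i(A_i)$, $b=v_j(A_j)$, and $\mu=\max_{g\in A_j}v_i(g)$, we have $v_i(A_j)>2a+\mu$. Also $b>0$, since otherwise swapping the two bundles would be a Pareto improvement. Define the weights
\begin{equation}\label{eq:weights}
w(g)=
\begin{cases}
v_i(g) & \text{if } g\in A_i,\\
v_i(g)-(a+\mu)\,v_j(g)/b & \text{if } g\in A_j.
\end{cases}
\end{equation}
Then $w(A_j)=v_i(A_j)-(a+\mu)>a=w(A_i)$.

\paragraph{Finding a good.} For some $t>0$, the bundle $A_j$ has more goods of weight at least $t$ than $A_i$ has. Otherwise, integrating the two counts over $t>0$ would give $\sum_{g\in A_j}\max\{w(g),0\}\le w(A_i)$. Call a good \emph{heavy} if its weight is at least this $t$, and let $H$ be the set of heavy goods in $A_i$.

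The heavy goods in $A_j$ form a larger independent set than $H$, so $H+g$ is independent for some heavy $g\in A_j$. Using the exchange property again, add goods of $A_i$ to $H+g$ until it becomes an independent set $S$ with $|S|\ge|A_i|$. Compared with $A_i$, the set $S$ gains the heavy good $g$ and loses at most one good, which is not heavy. Therefore $w(S)>w(A_i)=a$.

\paragraph{Buying it.} Give $S$ to $i$ and $A_j-g$ to $j$, and keep the other bundles. This allocation is feasible. Since $S\subseteq A_i+g$, we have $v_i(S)\le a+\mu$, so the product of the two new utilities is
\begin{equation}\label{eq:product}
v_i(S)\,\bigl(b-v_j(g)\bigr)\;\ge\; b\,v_i(S)-(a+\mu)\,v_j(g)\;=\;b\,w(S).
\end{equation}
This exceeds $ab$, and in particular both new utilities are positive. If $a=0$, one more agent now has positive utility. If $a>0$, the same agents have positive utility and the product of their utilities has grown. Either way, $A$ is not MNW, a contradiction.
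\end{proof}

The weights are easy to follow in the instance that \citet[Theorem 5]{CES24} use to show that the factor \half{} is tight.

\begin{example}
Two agents may each hold at most $k\ge2$ goods. There are $k$ goods worth $1$ to both, and $k$ goods worth $1/2$ to agent $i$ and $0$ to agent $j$. If $j$ holds $x$ goods of the first kind, the product of utilities is at most $x(k-x/2)\le k^2/2$. So giving the first kind to $j$ and the second kind to $i$ is MNW. Here $v_i(A_i)=k/2$, while $v_i(A_j-g)=k-1$ for each $g\in A_j$. Each good of $A_i$ has weight $1/2$ and each good of $A_j$ has weight $1/2-1/k$, so a purchase misses breaking even by just $1/k$.
\end{example}

\subsection{Beyond Matroids and Free Disposal}\label{sec:beyond}

\citet{CES24} also treat constraints under which a displaced good cannot simply be discarded. For these they use a ratio argument, dummy goods \citep{DFS23}, and a decomposition into ``alternate worlds''. Inequality~\eqref{eq:product} replaces all three, because it is unharmed when agent $j$ receives something in return.

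\begin{lemma}\label{lem:trades}
Let $A$ be MNW in a set $\allocs$ that is closed under swapping the bundles of two agents. Fix $i\neq j$ and $\mu\ge0$. Suppose that $(R_g)_{g\in A_j}$ are pairwise disjoint, possibly empty, subsets of $A_i$ such that, for each $g\in A_j$, trading $g$ for $R_g$ yields an allocation in $\allocs$ and $v_i(g)-v_i(R_g)\le\mu$. Then $v_i(A_j)\le 2v_i(A_i)+\mu$.
\end{lemma}

\begin{proof}
Suppose not, and let $a=v_i(A_i)$ and $b=v_j(A_j)$. As before, $A$ is PO, $b>0$, and the weights \eqref{eq:weights}, formed with the given $\mu$, satisfy $w(A_j)>w(A_i)\ge\sum_{g\in A_j}w(R_g)$. So $w(g)>w(R_g)$ for some $g\in A_j$. After this trade, agent $i$ holds $S=(A_i\setminus R_g)+g$, with $w(S)>a$ and $v_i(S)\le a+\mu$. Agent $j$ has utility at least $b-v_j(g)$. By \eqref{eq:product}, the product of their utilities exceeds $ab$, which gives the same contradiction.
\end{proof}

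We apply the lemma to three kinds of constraints.
\begin{itemize}
\item \emph{Base-orderable matroids.} Any two bases (maximal independent sets) $T,T'$ admit a bijection $f:T\to T'$ such that $(T-g)+f(g)$ and $(T'-f(g))+g$ are bases for all $g\in T$.
\item \emph{Partition matroids with lower bounds.} The goods are partitioned into categories, and each bundle must contain between $\ell_C$ and $h_C$ goods of each category $C$. Balancedness is a special case with one category.
\item \emph{Goods with copies} \citep{GHLT23}. Here $\ell_C=0$ and $h_C=1$, and the goods in a category are copies, among which each agent is indifferent. An allocation is \emph{\half-\efwc} if, for all $i,j$, either $v_i(A_j)\le 2v_i(A_i)$, or $v_i(A_j-g)\le 2v_i(A_i)$ for some $g\in A_j$ of which $i$ holds no copy.
\end{itemize}
A \emph{complete MNW} allocation is one that is MNW among the complete feasible allocations. As in \citet{CES24}, its Pareto optimality refers to that same set.

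\begin{theorem}[\citealp{CES24}, Theorems 2--4]\label{thm:beyond}
The following allocations are PO and \half-EF1:
\begin{enumerate}
\item[(a)] complete MNW allocations for a base-orderable matroid;
\item[(b)] MNW and complete MNW allocations for a partition matroid with lower bounds.
\end{enumerate}
For goods with copies, the allocations in (b) are moreover \half-\efwc.
\end{theorem}

\begin{proof}
The argument for PO in Theorem~\ref{thm:main} holds for any $\allocs$. For fairness, fix $i\ne j$ with $A_j\neq\emptyset$. We apply Lemma~\ref{lem:trades} with $\mu=\max_{g\in A_j}v_i(g)$. Swapping two bundles preserves feasibility and completeness, and trades preserve completeness, so it remains to find feasible trades.

For (a), extend $A_j$ and $A_i$ to bases $T$ and $T'$, take $f:T\to T'$ as above, and let $R_g=\{f(g)\}\cap A_i$. After the trade, $j$ holds a subset of $(T-g)+f(g)$ and $i$ holds a subset of $(T'-f(g))+g$. Both are independent.

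For (b), form as many disjoint pairs as possible between $A_j\cap C$ and $A_i\cap C$ in each category $C$. Let $R_g$ consist of the partner of $g$, or be empty if there is none. Trading partners changes no category count. If $g\in A_j\cap C$ has no partner, then $\ell_C\le|A_i\cap C|<|A_j\cap C|\le h_C$, so moving $g$ respects both bounds.

For goods with copies, partners have equal value to $i$. We may therefore take $\mu$ to be the largest $v_i(g)$ over the goods $g\in A_j$ without a partner, or $0$ if there are none. These are exactly the goods in $A_j$ of which $i$ holds no copy, so the lemma gives \half-\efwc.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our proofs use the Nash product only in \eqref{eq:product}, and use the structure of the constraint to turn a heavier bundle into a profitable move of one good. We close with two consequences of this separation.

\paragraph{The factor of two.} The bound $v_i(A_j)\le a+(a+\mu)$ has two parts. The second is the total price of $A_j$, and the first accounts for the goods that agent $i$ may have to give up. Without constraints she gives up nothing, so by \eqref{eq:product} no good in $A_j$ can have positive weight. The first part then disappears, leaving the EF1 guarantee of \citet{CKMP19}.

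\paragraph{Complete allocations under arbitrary matroids.} In Theorem~\ref{thm:main}, the good that $i$ discards need not fit into the bundle of $j$. Our argument therefore does not decide whether complete MNW allocations are \half-EF1 for every matroid that admits a complete allocation. For recent progress on the related problem of finding complete EF1 allocations, see \citet{CS26}.

\begin{thebibliography}{99}

\bibitem[Bonin and Savitsky(2015)]{BS15}
J.~E. Bonin and T.~J. Savitsky.
An infinite family of excluded minors for strong base-orderability.
arXiv:1507.05521, 2015.

\bibitem[Brualdi(1969)]{Bru69}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society}, 1:161--167, 1969.

\bibitem[Caragiannis et~al.(2019)]{CKMP19}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
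\emph{ACM Transactions on Economics and Computation}, 7(3):12:1--12:32, 2019.

\bibitem[Cookson et~al.(2024)]{CES24}
B.~Cookson, S.~Ebadian, and N.~Shah.
Constrained fair and efficient allocations.
arXiv:2411.00133, 2024.

\bibitem[Cookson and Shah(2026)]{CS26}
B.~Cookson and N.~Shah.
Constrained fair allocations via partition matroid reductions.
arXiv:2608.31121, 2026.

\bibitem[Dror et~al.(2023)]{DFS23}
A.~Dror, M.~Feldman, and E.~Segal-Halevi.
On fair division under heterogeneous matroid constraints.
\emph{Journal of Artificial Intelligence Research}, 76, 2023. arXiv:2010.07280.

\bibitem[Edmonds(1971)]{Edm71}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Mathematical Programming}, 1:127--136, 1971.

\bibitem[Eisenberg and Gale(1959)]{EG59}
E.~Eisenberg and D.~Gale.
Consensus of subjective probabilities: The pari-mutuel method.
\emph{Annals of Mathematical Statistics}, 30(1):165--168, 1959.

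\bibitem[Gafni et~al.(2023)]{GHLT23}
Y.~Gafni, X.~Huang, R.~Lavi, and I.~Talgam-Cohen.
Unified fair allocation of goods and chores via copies.
\emph{ACM Transactions on Economics and Computation}, 11, 2023.

\bibitem[Gale(1968)]{Gal68}
D.~Gale.
Optimal assignments in an ordered set: An application of matroid theory.
\emph{Journal of Combinatorial Theory}, 4:176--180, 1968.

\bibitem[Garg et~al.(2023)]{GHLVV23}
J.~Garg, E.~Husi\'c, W.~Li, L.~A. V\'egh, and J.~Vondr\'ak.
Approximating Nash social welfare by matching and local search.
In \emph{STOC}, 2023. arXiv:2211.03883.

\bibitem[Gul and Stacchetti(1999)]{GS99}
F.~Gul and E.~Stacchetti.
Walrasian equilibrium with gross substitutes.
\emph{Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem[Schrijver(2003)]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem[Suksompong(2021)]{Suk21}
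W.~Suksompong.
Constraints in fair division.
\emph{ACM SIGecom Exchanges}, 19(2):46--61, 2021.

\bibitem[Wang et~al.(2024)]{WCN24}
Y.~Wang, X.~Chen, and Q.~Nong.
The fairness of maximum Nash social welfare under matroid constraints and beyond.
In \emph{WINE}, 2024. arXiv:2411.01462.

\end{thebibliography}
\end{document}
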